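\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\title{On the membranes problem with different operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ ordered membranes, each governed by its own translation invariant elliptic operator, local or nonlocal, of any order in $(0,2]$. For two membranes, Caffarelli, De Silva and Savin \cite{CDS} proved that the gradients are H\"older continuous provided the two orders are different. We remove this restriction: interior $C^{1,\alpha}$ estimates hold for all orders and for any number of membranes. The same is true for viscosity solutions when the operators are nonlocal and of Isaacs type.
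\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The subject of this paper is the gradient regularity of elastic membranes that lie on top of one another and obey different laws.

This is the simplest model of contact between deformable bodies: an obstacle problem in which the obstacle is itself an unknown. Different operators appear as soon as the materials have different anisotropies, and nonlocal ones appear when long-range interactions are taken into account.

The case of a common operator is well understood. The problem was introduced by Vergara-Caffarelli \cite{VC}, and extended to several membranes in \cite{CVC} and \cite{ARS}. The optimal $C^{1,1}$ regularity is due to Silvestre \cite{S05} for two membranes, and to Savin and Yu \cite{SY} for several. The study of different, possibly nonlocal, operators was initiated by Caffarelli, De Silva and Savin \cite{CDS}, who considered the system
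\begin{equation}\label{two}
\left\{
\begin{array}{ll}
u_1\ge u_2,\quad L_1u_1\le f_1,\quad L_2u_2\ge f_2 & \text{in } B_1,\\
L_1u_1+L_2u_2=f_1+f_2 & \text{in } B_1,\\
L_1u_1=f_1,\quad L_2u_2=f_2 & \text{in } B_1\cap\{u_1>u_2\}.
\end{array}
\right.
\end{equation}
They proved that solutions are always H\"older continuous, and that they are $C^{1,\gamma}$ if $L_1$ and $L_2$ have \emph{different} orders. See also \cite{CDV} for a related problem involving special pairs of fully nonlinear operators. To our knowledge, the continuity of the gradient for two different operators of the \emph{same} order has remained open.

We work in the following setting. Fix $N\ge2$, $\Lambda\ge1$ and $s_1,\dots,s_N\in(0,1]$. For $s<1$, let $\mathcal L_1(s)$ be the class, taken from \cite{CS09}, of even kernels with
\begin{equation}\label{kernels}
\Lambda^{-1}\le K(y)|y|^{n+2s}\le\Lambda,\qquad |DK(y)|\le\Lambda|y|^{-n-2s-1}.
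\end{equation}
The $i$-th membrane has energy
$$
\mathcal J_i(u)=
\begin{cases}
\displaystyle\frac14\iint_{\R^{2n}\setminus(B_1^c\times B_1^c)}(u(x)-u(y))^2K_i(x-y)\,dx\,dy & \text{if } s_i<1,\\[3mm]
\displaystyle\int_{B_1}F_i(Du)\,dx & \text{if } s_i=1,
\end{cases}
$$
where $K_i\in\mathcal L_1(s_i)$, and $F_i\in C^2(\R^n)$ satisfies $\Lambda^{-1}I\le D^2F_i\le\Lambda I$. No relation between the different energies is assumed. Given Lipschitz forces $f_i$ and exterior (or boundary) data, the problem is
\begin{equation}\label{problem}
\sum_{i=1}^N\Big(\mathcal J_i(u_i)+\int_{B_1}f_iu_i\Big)\longrightarrow\min,
\qquad u_1\ge u_2\ge\dots\ge u_N\ \text{ in } B_1 .
\end{equation}
For two linear operators, its Euler--Lagrange system is \eqref{two}. We shall only use the variational inequality associated with \eqref{problem}, which is recalled in Section \ref{s:prelim}.

\subsection{Challenges for operators of the same order}
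If $L_1=L_2$, the gap $u_1-u_2$ solves a scalar obstacle problem. If the orders are different, one operator dominates at small scales, and the corresponding membrane acts as a more regular obstacle for the other. For different operators of the same order, neither reduction is available, because \eqref{two} is invariant under scaling.

One can still eliminate an unknown. If $-L_1$ and $-L_2$ have symbols $a_1$ and $a_2$, the gap formally solves an obstacle problem for the operator with symbol
$$
\frac{a_1a_2}{a_1+a_2}.
$$
In general this operator has no maximum principle. For instance, for $\Delta$ and $\Delta+\partial_{11}$ in dimension $n\ge2$, the symbol is homogeneous of degree two but is not a quadratic form. The semiconvexity estimate, on which the nonlocal theory of \cite{S07,CRS} is built, is therefore unavailable. Energy estimates alone give $H^{1+s}$ regularity, which implies continuity of the gradient only in the lowest dimensions.

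The derivatives $\partial_eu_i$ do satisfy a cooperative linear system. However, the coupling is infinitely strong on the contact set and absent elsewhere, and nothing is known a priori about the size of that set. Harnack inequalities for systems with bounded coupling, such as those of \cite{BS}, do not apply.

\subsection{Main results and consequences}
We call a constant \emph{universal} if it depends only on $n$, $N$, $\Lambda$ and $s_1,\dots,s_N$. The norm of a family of functions is the largest norm of its components.

\begin{theorem}\label{main}
Let $s_1,\dots,s_N\in(0,1]$ be arbitrary, and let $u=(u_1,\dots,u_N)$ be a solution of \eqref{problem} with $u_i\in L^\infty(\R^n)$. Then every $u_i$ belongs to $C^{1,\alpha}_{\rm loc}(B_1)$, and
$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{C^{0,1}(B_1)}\big),
$$
where $\alpha\in(0,1)$ and $C$ are universal.
\end{theorem}

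Our starting point is the method that Ara\'ujo and Sobral \cite{AS} devised for the nonlocal superconductivity problem. They cut off a directional derivative and show that it is a subsolution across the free boundary. A positivity argument then lowers its supremum from one scale to the next, with the tails kept under control. If the iteration stops, the solution is in a region where an equation holds. No semiconvexity is needed. Related dichotomies are used in \cite{IJS} and \cite{GJS} for degenerate equations, and De Giorgi's method was applied to derivatives in unilateral problems by Ural'tseva \cite{U}.

Two further ideas make this method work for \eqref{problem}. The first is a positivity lemma for the whole family of derivatives (Lemma \ref{positivity}). If each $\partial_eu_i$ stays away from the common upper bound on a set of positive measure, which may depend on $i$, then that bound improves. The second is that the ordering prevents this hypothesis from failing at both ends of the range, since two membranes that almost touch and have different slopes would cross (Lemma \ref{crossing}). Hence, at each scale, either the joint range of the gradients shrinks, or the stack splits into two stacks that no longer interact. The latter can happen at most $N-1$ times.

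Global boundedness can be replaced by a bound on the tails
$$
\|v\|_{L^1_s(\R^n)}\coloneqq\int_{\R^n}\frac{|v(y)|}{1+|y|^{n+2s}}\,dy .
$$

\begin{theorem}\label{tails}
Let $u$ be a solution of \eqref{problem} that is bounded in $B_1$. Then, with universal $\alpha\in(0,1)$ and $C$,
$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\Big(\|u\|_{L^\infty(B_1)}+\sum_{s_i<1}\|u_i\|_{L^1_{s_i}(\R^n)}+\|f\|_{C^{0,1}(B_1)}\Big).
$$
\end{theorem}

For nonlocal operators, the variational structure is not essential. In Section \ref{s:nonlinear} we prove the estimate of Theorem \ref{main} for viscosity solutions, when each membrane is governed by its own Isaacs operator.

By Theorem \ref{tails}, membranes always meet tangentially. For orders up to one, we also obtain classical solutions.

\begin{corollary}\label{classical}
In Theorem \ref{tails}, let $N=2$ and $s_1,s_2\le1/2$, and let $L_i$ be the operator with kernel $K_i$. Then $L_1u_1$ and $L_2u_2$ are continuous in $B_1$, and \eqref{two} holds at every point.
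\end{corollary}

Our exponent $\alpha$ is not explicit, and we do not determine the optimal one. For two membranes of different orders, \cite{CDS} gives more precise information. We also make no claim of uniformity as an order $2s_i<2$ tends to $2$.

Section \ref{s:prelim} contains the definitions. In Section \ref{s:positivity} we prove the positivity lemma and deduce a Lipschitz estimate from it. Section \ref{s:osc} provides the two ingredients of the dichotomy, which is carried out in Section \ref{s:proof}. Section \ref{s:nonlinear} treats fully nonlinear operators.

\section{Preliminaries}\label{s:prelim}

We set $s_0\coloneqq\min_is_i$. An index $i$ is \emph{local} if $s_i=1$, and \emph{nonlocal} otherwise. The values of a local component outside the domain play no role, and may be taken to be zero. Suprema and infima of measurable functions are essential ones. We write $[f]$ for the largest Lipschitz constant of the $f_i$, and
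\begin{gather*}
D_hu(x)\coloneqq\frac{u(x+h)-u(x)}{|h|},\qquad
\Delta_yu(x)\coloneqq u(x+y)+u(x-y)-2u(x),\\
L_Ku(x)\coloneqq\frac12\int_{\R^n}\Delta_yu(x)K(y)\,dy .
\end{gather*}
The first variation of $\mathcal J_i$ is
$$
\langle\A_iu,\phi\rangle\coloneqq
\begin{cases}
\displaystyle\frac12\iint_{\R^{2n}}(u(x)-u(y))(\phi(x)-\phi(y))K_i(x-y)\,dx\,dy & \text{if } s_i<1,\\[3mm]
\displaystyle\int DF_i(Du)\cdot D\phi\,dx & \text{if } s_i=1 .
\end{cases}
$$

Energies of different orders scale differently, so we allow \emph{weights}. These are numbers $\sigma_i>0$, with $\sigma_i=1$ for every local index. None of our constants will depend on them.

Let $U$ be a ball. A family of functions $u_i\in H^{s_i}_{\rm loc}(U)\cap L^1_{s_i}(\R^n)$ is a \emph{solution in $U$} if it is ordered, that is, $u_i\ge u_{i+1}$ a.e.\ in $U$, and if, for some weights,
\begin{equation}\label{VI}
\sum_i\sigma_i\Big(\langle\A_iu_i,\phi_i\rangle+\int f_i\phi_i\Big)\ge0
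\end{equation}
for all bounded $\phi_i\in H^{s_i}(\R^n)$, compactly supported in $U$, such that $u+\phi$ is ordered. By convexity of the constraint, minimizers of \eqref{problem} are solutions in $B_1$, with $\sigma_i=1$. Theorems \ref{main} and \ref{tails} will be proved for all solutions in this sense.

If $u$ is a solution and $\rho,M>0$, then $u(x_0+\rho x)/M$ is a solution in the rescaled ball. The new kernels, Lagrangians, forces and weights are
\begin{equation}\label{scaling}
\rho^{n+2s_i}K_i(\rho y),\qquad
\frac{\rho^2}{M^2}F_i\Big(\frac{Mp}{\rho}\Big),\qquad
\frac{\rho^{2s_i}}{M}f_i(x_0+\rho x),\qquad
\rho^{2-2s_i}\sigma_i ,
\end{equation}
and $\Lambda$ is unchanged.

A \emph{block} is a set $J=\{a,a+1,\dots,b\}$ of consecutive indices. It is \emph{isolated} in a ball $U'\subset U$ if
$$
\inf_{U'}(u_{a-1}-u_a)>0\qquad\text{and}\qquad\inf_{U'}(u_b-u_{b+1})>0,
$$
where the first condition is void if $a=1$ and the second if $b=N$. In that case $(u_i)_{i\in J}$ is itself a solution in $U'$. Indeed, if $\phi$ is admissible for the block, then $\varepsilon\phi$, completed by zeros, is admissible for $u$ when $\varepsilon>0$ is small.

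We next introduce the class to which difference quotients will belong. For a nonlocal index, let $\B_i(v,\phi)$ denote a bilinear form like $\langle\A_iv,\phi\rangle$, with some kernel $K_i\in\mathcal L_1(s_i)$. For a local index, let
$$
\B_i(v,\phi)=\int A_i(x)Dv\cdot D\phi\,dx,
$$
with $A_i$ measurable, symmetric, and $\Lambda^{-1}I\le A_i\le\Lambda I$. Let $J$ be a block and $\kappa\ge0$. A family $(v_i)_{i\in J}$, with $v_i\in H^{s_i}_{\rm loc}(U)\cap L^\infty(\R^n)$, belongs to $\cS(\kappa;U)$ if there are such forms, and weights, for which
\begin{equation}\label{classS}
\sum_{i\in J}\sigma_i\Big(\B_i(v_i,\phi_i)-\kappa\int\phi_i\Big)\le0,
\qquad \phi_i\coloneqq(v_i-\psi)_+\chi_B,
\end{equation}
whenever $B\subset U$ is a ball, $\psi\in C^\infty(\R^n)$, and all the $\phi_i$ have compact support in $B$. Note that the same $\psi$ is used for every component.

This class has the following two properties.
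\begin{enumerate}
\item[(P1)] If $v\in\cS(\kappa;B_{2\rho})$ with $\rho\le1$, and if $c\in\R$ and $\omega>0$, then the family $(v_i(\rho x)-c)/\omega$ belongs to $\cS(\kappa\rho^{2s_0}/\omega;B_2)$.
\item[(P2)] If $v\in\cS(\kappa;B_2)$, and the $w_i$ are bounded and agree with $v_i$ in $B_3$, then $w\in\cS(\kappa+CT;B_2)$, where $C$ is universal and
$$
T=\max_i\int_{\R^n\setminus B_3}\frac{|v_i(y)-w_i(y)|}{|y|^{n+2s_0}}\,dy .
$$
\end{enumerate}
Property (P1) is a change of variables, as in \eqref{scaling}. For (P2), local indices are unaffected. For a nonlocal index we use the identity
\begin{equation}\label{disjoint}
\B_i(g,\phi)=-\iint\phi(x)g(y)K_i(x-y)\,dx\,dy,\qquad\text{valid when } g\phi=0\text{ a.e.}
\end{equation}

\section{Positivity argument for ordered systems}\label{s:positivity}

We first show that the difference quotients of a solution, taken together, form a subsolution across the contact set. The cut-off is handled as in \cite[Lemma 3.1]{AS}. From now on, $\eta\in C_c^\infty(B_4)$ is a fixed function with $0\le\eta\le1$ and $\eta=1$ in $B_3$.

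\begin{lemma}\label{subsolution}
Let $0<r\le2$ and $h\ne0$. Let $(u_i)_{i\in J}$ be a solution in $B_{r+|h|}$ with $\|u\|_{L^\infty(\R^n)}+[f]\le1$. Then the two families $\pm(\eta D_hu_i)_{i\in J}$ belong to $\cS(C;B_r)$, with $C$ universal.
\end{lemma}

\begin{proof}
Both $u$ and $u^h\coloneqq u(\cdot+h)$ are solutions in $B_r$, with forces $f$ and $f^h$. We treat the sign $+$; for the other one, exchange the roles of $u$ and $u^h$.

Let $\phi_i=(D_hu_i-\psi)_+\chi_B$ be as in \eqref{classS}, and recall that $\eta=1$ in $B$. In $B$ we have
$$
u_i+|h|\phi_i=\max\{u_i,\,u_i^h-|h|\psi\},\qquad
u_i^h-|h|\phi_i=\min\{u_i^h,\,u_i+|h|\psi\}.
$$
The maximum and the minimum of two ordered families are ordered. Hence \eqref{VI} gives
$$
\sum_i\sigma_i\Big(\langle\A_iu_i^h,\phi_i\rangle+\int f_i^h\phi_i\Big)\le0\le
\sum_i\sigma_i\Big(\langle\A_iu_i,\phi_i\rangle+\int f_i\phi_i\Big).
$$
Subtracting and dividing by $|h|$, we obtain
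\begin{equation}\label{diffineq}
\sum_i\sigma_i\Big(\B_i(D_hu_i,\phi_i)-\int\phi_i\Big)\le0,
\end{equation}
where $A_i=\int_0^1D^2F_i\big(tDu_i^h+(1-t)Du_i\big)\,dt$ for the local indices.

It remains to insert $\eta$ in the nonlocal terms. For $x\in B_2$, let $\Gamma_x(y)\coloneqq(1-\eta(y))K_i(x-y)$. This function vanishes for $|y-x|<1$, so \eqref{kernels} gives $\|D\Gamma_x\|_{L^1(\R^n)}\le C$. Therefore
\begin{equation}\label{parts}
\Big|\int\Gamma_x\,D_hu_i\,dy\Big|=\Big|\int u_i\,D_{-h}\Gamma_x\,dy\Big|\le C .
\end{equation}
By \eqref{disjoint}, $|\B_i((1-\eta)D_hu_i,\phi_i)|\le C\int\phi_i$. Together with \eqref{diffineq}, this proves the lemma.
\end{proof}

The next lemma is the main step. The sets in its hypothesis are allowed to be pairwise disjoint. For the local components we use De Giorgi's method. For the nonlocal ones we use the term that comes from the interaction of positive and negative parts, as in \cite{CCV}. It makes the contribution of each nonlocal component nonnegative, which is why neither the orders nor the weights matter.

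\begin{lemma}\label{positivity}
Given $\mu>0$, there is $\delta\in(0,1/2)$, depending only on $\mu$ and universal constants, with the following property. Let $v\in\cS(\delta;B_2)$, and assume that, for every $i\in J$,
$$
v_i\le1\ \text{ in }\R^n\qquad\text{and}\qquad|\{v_i\le3/4\}\cap B_1|\ge\mu .
$$
Then $v_i\le1-\delta$ in $B_{1/2}$, for every $i\in J$.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $\mu$. We shall choose first $\tau_0\in(0,1/8]$ and then an integer $m\ge1$, and we set
$$
\tau_j\coloneqq2^{-j}\tau_0,\qquad\delta\coloneqq\tau_m/2 .
$$
Fix $\beta_1\in C_c^\infty(B_2)$ with $0\le\beta_1\le1$ and $\beta_1=1$ in $B_1$, and let $\beta_2(x)\coloneqq\beta_1(2x)$.

\smallskip
\textit{Step 1: an energy inequality.} For $\beta\in\{\beta_1,\beta_2\}$, $\tau\in[\delta,\tau_0]$ and $k\ge0$, put
$$
\psi\coloneqq1-\tau\beta+\tau k,\qquad\phi_i\coloneqq(v_i-\psi)_+ .
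$$
Since $0\le\phi_i\le\tau\beta$ in $\R^n$, these functions are admissible in \eqref{classS}.

Let $i$ be nonlocal. We write $v_i=\phi_i-(\psi-v_i)_++\psi$. By \eqref{disjoint},
$$
\B_i(v_i,\phi_i)=\B_i(\phi_i,\phi_i)+\iint\phi_i(x)(\psi-v_i)_+(y)K_i(x-y)\,dx\,dy+\tau\int\phi_i\,L_{K_i}\beta .
$$
The first term is nonnegative, and $|L_{K_i}\beta|\le C$. Moreover, $\psi-v_i\ge1/8$ on a subset of $B_1$ of measure at least $\mu$, and $K_i\ge c$ in $B_3$. Hence, if $\tau_0$ is small enough,
$$
\B_i(v_i,\phi_i)-\delta\int\phi_i\ge(c\mu-C\tau_0)\int\phi_i\ge\frac{c\mu}{2}\int\phi_i .
$$

Let $i$ be local. We have $Dv_i=D\phi_i-\tau D\beta$ a.e.\ in $\{\phi_i>0\}$, and $\delta\phi_i\le\tau^2$. Young's inequality gives
$$
\B_i(v_i,\phi_i)-\delta\int\phi_i\ge\frac1{2\Lambda}\int|D\phi_i|^2-C\tau^2|\{\phi_i>0\}| .
$$
The local weights are equal to one, so \eqref{classS} yields
\begin{equation}\label{energy}
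\sum_{i\ \rm local}\int|D\phi_i|^2+\sum_{i\ \rm nonlocal}\sigma_i\int\phi_i
\le C\tau^2\sum_{i\ \rm local}|\{\phi_i>0\}| .
\end{equation}
Here and below, $C$ is independent of $m$ and of the weights, and empty sums are zero.

\smallskip
\textit{Step 2: the local components are rarely close to $1$.} Let $i$ be local. From \eqref{energy} with $\beta=\beta_1$, $k=0$ and $\tau=\tau_j$, we get
$$
\int_{B_1\cap\{1-v_i<\tau_j\}}|Dv_i|^2\le C\tau_j^2,\qquad0\le j\le m .
$$
Consider the function
$$
z\coloneqq\min\Big\{m,\Big(\log_2\frac{\tau_0}{1-v_i}\Big)_+\Big\}\in H^1(B_1).
$$
Summing over the sets $\{\tau_{j+1}\le1-v_i<\tau_j\}$, $0\le j<m$, we find $\int_{B_1}|Dz|^2\le Cm$. Since $z$ vanishes on a subset of $B_1$ of measure at least $\mu$, Poincar\'e's inequality gives $\int_{B_1}z^2\le Cm$. As $z=m$ where $v_i>1-\tau_m$, we conclude that
\begin{equation}\label{rare}
|\{v_i>1-\tau_m\}\cap B_1|\le C/m .
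\end{equation}

\smallskip
\textit{Step 3: the pointwise bound.} Take $\beta=\beta_2$ and $\tau=\tau_m$, and let
$$
Y(k)\coloneqq\sum_{i\ \rm local}|\{v_i>1-\tau_m\beta_2+\tau_mk\}| .
$$
Since $\beta_2$ is supported in $B_1$, \eqref{rare} gives $Y(0)\le C/m$. Fix $q=q(n)>2$ such that $H^1_0(B_1)$ embeds in $L^q$. Sobolev's inequality and \eqref{energy} give
$$
(k'-k)^2\,Y(k')^{2/q}\le C\,Y(k),\qquad k'>k\ge0 .
$$
For $k_l=\frac12(1-2^{-l})$, this reads $Y(k_{l+1})\le C2^{ql}Y(k_l)^{q/2}$. Since $q/2>1$, we have $Y(k_l)\to0$ as soon as $Y(0)$ is below a fixed threshold. We choose $m$ so large that this is the case. Then $Y(1/2)=0$.

For $k=1/2$, the right-hand side of \eqref{energy} therefore vanishes, and $\phi_i=0$ for every index, local or not. In $B_{1/2}$, this means that $v_i\le1-\tau_m/2=1-\delta$.
\end{proof}

A first consequence is the Lipschitz estimate. The difference quotients of a bounded function have bounded averages, so the hypothesis of Lemma \ref{positivity} holds whenever their supremum is large.

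\begin{proposition}\label{lipschitz}
Let $u$ be a solution in $B_1$ with $\|u\|_{L^\infty(\R^n)}+[f]\le1$. Then $u$ is locally Lipschitz in $B_1$, and $\|Du\|_{L^\infty(B_{3/4})}\le C$, with $C$ universal.
\end{proposition}

\begin{proof}
Fix $h\neq0$ and let $V\coloneqq\max_i|D_hu_i|$, so that $V\le2/|h|$. Let $\delta$ be given by Lemma \ref{positivity} for $\mu=|B_1|/4$. We claim that, whenever $B_{4\rho}(x_0)\subset B_1$,
\begin{equation}\label{lipstep}
\sup_{B_{\rho/2}(x_0)}V\le\max\Big\{(1-\delta)\sup_{B_{4\rho}(x_0)}V,\ \frac{C_0}{\rho}\Big\},
\end{equation}
for a universal $C_0\ge2$.

This is clear if $|h|>\rho$. Otherwise, by \eqref{scaling}, we may assume that $x_0=0$, $\rho=1$ and $|h|\le1$, and that $u$ is a solution in $B_4$. We may also assume that $M\coloneqq\sup_{B_4}V>C_0$. For either choice of sign, the family $v_i=\pm\eta D_hu_i/M$ satisfies $|v_i|\le1$ in $\R^n$. By Lemma \ref{subsolution}, it belongs to $\cS(C/C_0;B_2)$. Moreover,
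$$
\Big|\int_{B_1}v_i\Big|\le\frac{|B_1\triangle(B_1+h)|}{M|h|}\le\frac{C}{C_0}.
$$
If we had $|\{v_i\le3/4\}\cap B_1|<|B_1|/4$, this integral would be at least $(\frac9{16}-\frac14)|B_1|$. Thus, for $C_0$ large, Lemma \ref{positivity} applies to both families, and \eqref{lipstep} follows.

Now let $d(x)\coloneqq1-|x|$ and $S\coloneqq\sup_{B_1}dV<\infty$. Choose $\varepsilon\in(0,1/8)$ such that
$$
\theta\coloneqq\frac{(1+\varepsilon)(1-\delta)}{1-4\varepsilon}<1 .
$$
For $x_0\in B_1$ and $\rho=\varepsilon d(x_0)$, estimate \eqref{lipstep} gives $dV\le\max\{\theta S,2C_0/\varepsilon\}$ a.e.\ in $B_{\rho/2}(x_0)$. Countably many of these balls cover $B_1$, so $S\le2C_0/\varepsilon$. This bound does not depend on $h$, and the proposition follows.
\end{proof}

\section{Oscillation estimates}\label{s:osc}

We now apply the positivity lemma to the derivatives of an isolated block, at an arbitrary scale. Throughout this section, $u$ is a solution in $B_5$ with
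\begin{equation}\label{normalized}
\|u\|_{L^\infty(\R^n)}+[f]\le1,\qquad\|Du\|_{L^\infty(B_5)}\le1/2 .
\end{equation}
The functions $\eta Du_i$ are extended by zero outside $B_4$.

\begin{proposition}\label{improvement}
Given $\mu>0$, there are $\delta\in(0,1/2)$ and $R\ge4$, depending only on $\mu$ and universal constants, with the following property. Let $0<r\le1$ and $\rho\coloneqq r/R$, and let $J$ be a block that is isolated in $B_r$. Let $e\in\mathbb S^{n-1}$, $c\in\R$ and $\omega\ge r^{s_0}$. Assume that, for every $i\in J$,
\begin{equation}\label{growth}
\eta(x)\,\partial_eu_i(x)-c\le
\begin{cases}
\omega & \text{for a.e. } x\in B_r,\\
2\omega\,(|x|/r)^{s_0} & \text{for a.e. } x\notin B_r,
\end{cases}
\end{equation}
and
\begin{equation}\label{measure}
\big|\{\partial_eu_i<c+\tfrac34\omega\}\cap B_\rho\big|>\mu\rho^n .
\end{equation}
Then $\partial_eu_i\le c+(1-\delta)\omega$ a.e.\ in $B_{\rho/2}$, for every $i\in J$.
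\end{proposition}

\begin{proof}
Let $\delta$ be given by Lemma \ref{positivity}. For $i\in J$ and $0<t<\rho$, define
$$
v_i^t(x)\coloneqq\frac{(\eta D_{te}u_i)(\rho x)-c}{\omega},\qquad
v_i^0(x)\coloneqq\frac{(\eta\,\partial_eu_i)(\rho x)-c}{\omega}.
$$
By \eqref{normalized}, $v_i^t\to v_i^0$ boundedly and a.e.\ in $\R^n$ as $t\to0$. The block is a solution in $B_r\supset B_{2\rho+t}$, and $\rho^{2s_0}/\omega\le R^{-2s_0}$. Hence Lemma \ref{subsolution} and (P1) give
$$
v^t\in\cS(CR^{-2s_0};B_2).
$$

Since $3\rho+t<r$, the first bound in \eqref{growth} implies that $v_i^t\le1$ in $B_3$. Thus $w_i^t\coloneqq\min\{v_i^t,1\}$ agrees with $v_i^t$ in $B_3$. By dominated convergence and \eqref{growth},
$$
\lim_{t\to0}\int_{\R^n\setminus B_3}\frac{|v_i^t-w_i^t|}{|y|^{n+2s_0}}\,dy
\le\int_{\R^n\setminus B_R}\frac{2(|y|/R)^{s_0}}{|y|^{n+2s_0}}\,dy\le CR^{-2s_0}.
$$
By (P2), we can therefore fix $R$ so that $w^t\in\cS(\delta;B_2)$ for all small $t$. By \eqref{measure} and Fatou's lemma, we also have $|\{w_i^t\le3/4\}\cap B_1|\ge\mu$ for all $i\in J$ and all small $t$. Lemma \ref{positivity} gives $v_i^t\le1-\delta$ in $B_{1/2}$, and we let $t\to0$.
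\end{proof}

The remaining ingredient will provide \eqref{measure}. It says that a nonnegative function that is small at one point cannot be steep in a fixed direction on most of the ball.

\begin{lemma}\label{crossing}
There is $\mu=\mu(n)>0$ with the following property. If $w\ge0$ is Lipschitz in $B_1$, with $|Dw|\le\sqrt n$ and $w(0)\le1/16$, then
$$
|\{\partial_ew<1/2\}\cap B_1|>2\mu\qquad\text{for every } e\in\mathbb S^{n-1}.
$$
\end{lemma}

\begin{proof}
Let $\varrho\coloneqq1/(16\sqrt n)$ and $E\coloneqq\{\partial_ew<1/2\}\cap B_1$. Then $w\le1/8$ in $B_\varrho$, and $\partial_ew\ge\frac12-2\sqrt n\,\chi_E$ a.e.\ in $B_1$. Consequently,
\begin{align*}
0\le\int_{B_\varrho}w(x-e/2)\,dx
&=\int_{B_\varrho}w\,dx-\int_0^{1/2}\!\!\int_{B_\varrho}\partial_ew(x-te)\,dx\,dt\\
&\le\frac{|B_\varrho|}{8}-\frac{|B_\varrho|}{4}+\sqrt n\,|E| .
\end{align*}
It suffices to take $\mu=|B_\varrho|/(32\sqrt n)$.
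\end{proof}

\section{Gradient regularity estimates}\label{s:proof}

We can now run the dichotomy. We follow one membrane down the scales, together with a block of membranes that may still interact with it.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in B_{1/2}$, and let
$$
M\coloneqq C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{C^{0,1}(B_1)}\big),
$$
which we may assume to be positive. If the universal constant $C$ is large, Proposition \ref{lipschitz} shows that $u(x_0+x/20)/M$ is a solution in $B_5$ satisfying \eqref{normalized}. We denote it again by $u$.

Take $\mu$ from Lemma \ref{crossing}, and then $\delta$ and $R$ from Proposition \ref{improvement}. Set
$$
\lambda\coloneqq\min\Big\{2^{-1/s_0},\ \frac1{32\sqrt n\,NR}\Big\},\qquad r_k\coloneqq\lambda^k .
$$
Fix an index $i_0$. We shall construct blocks $J_0\supset J_1\supset\cdots$ containing $i_0$, and closed cubes $\Q_0\supset\Q_1\supset\cdots$ in $\R^n$, where $\Q_k$ has sides of length $\omega_k$ parallel to the axes, such that:
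\begin{enumerate}
\item[(a)] $J_k$ is isolated in $B_{r_k}$;
\item[(b)] $Du_i\in\Q_k$ a.e.\ in $B_{r_k}$, for every $i\in J_k$;
\item[(c)] for $k\ge1$, either $J_k\ne J_{k-1}$ and $\omega_k=\omega_{k-1}$, or $J_k=J_{k-1}$ and $\omega_k=(1-\delta)\omega_{k-1}$.
\end{enumerate}
We start with $J_0=\{1,\dots,N\}$, $\Q_0=[-1/2,1/2]^n$ and $\omega_0=1$. Note that $\eta Du_i\in\Q_0$ a.e.\ in all of $\R^n$.

Suppose that the construction has reached step $k$. Since $\lambda^{s_0}\le1/2\le1-\delta$, property (c) gives
\begin{equation}\label{omegas}
\omega_k\ge r_k^{s_0},\qquad
\omega_j\le2^{k-j}\omega_k\le2\,\omega_k\Big(\frac{r_{j+1}}{r_k}\Big)^{s_0}\quad\text{for } 0\le j<k .
\end{equation}
Let $e$ be one of the vectors $\pm e_1,\dots,\pm e_n$, let $c_e\coloneqq\min_{p\in\Q_k}p\cdot e$, and let $i\in J_k$. Because the blocks and the cubes are nested, $\eta\,\partial_eu_i-c_e$ is at most $\omega_j$ in $B_{r_j}$ for every $j\le k$, and at most $1$ in $\R^n$. By \eqref{omegas}, it follows that \eqref{growth} holds with $r=r_k$, $\omega=\omega_k$ and $c=c_e$.

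Write $J_k=\{a,\dots,b\}$ and $\rho=r_k/R$. By (b),
\begin{equation}\label{gaplip}
|D(u_i-u_j)|\le\sqrt n\,\omega_k\quad\text{in } B_{r_k},\qquad\text{for all } i,j\in J_k .
\end{equation}
There are two cases, according to the thickness of the block at the origin.

\smallskip
\textit{Case 1: $u_a(0)-u_b(0)>\rho\omega_k/16$.} There is $j$ with $a\le j<b$ and $u_j(0)-u_{j+1}(0)>\rho\omega_k/(16N)$. By \eqref{gaplip} and the choice of $\lambda$,
$$
u_j-u_{j+1}\ge\frac{\rho\omega_k}{32N}\quad\text{in } B_{r_{k+1}} .
$$
Thus $\{a,\dots,j\}$ and $\{j+1,\dots,b\}$ are both isolated in $B_{r_{k+1}}$. We let $J_{k+1}$ be the one that contains $i_0$, and we set $\Q_{k+1}=\Q_k$.

\smallskip
\textit{Case 2: $u_a(0)-u_b(0)\le\rho\omega_k/16$.} Fix $l\in\{1,\dots,n\}$, and let $[c,c+\omega_k]$ be the $l$-th side of $\Q_k$. We claim that, for at least one of the two directions $e=\pm e_l$, condition \eqref{measure}, with $c_e$ and $\omega_k$, holds for every $i\in J_k$.

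If not, there are $i,j\in J_k$ such that
$$
\partial_lu_i\ge c+\tfrac34\omega_k\qquad\text{and}\qquad\partial_lu_j\le c+\tfrac14\omega_k
$$
in $B_\rho$, outside a set of measure at most $2\mu\rho^n$. Consider
$$
w(x)\coloneqq\frac{|u_i-u_j|(\rho x)}{\rho\,\omega_k},\qquad x\in B_1 .
$$
The membranes are ordered, so $w(0)\le1/16$ and $u_i-u_j$ does not change sign. Hence, for $e=e_l$ or for $e=-e_l$, we have $\partial_ew\ge1/2$ outside a set of measure at most $2\mu$. Since $|Dw|\le\sqrt n$ by \eqref{gaplip}, this contradicts Lemma \ref{crossing}. The claim is proved.

By Proposition \ref{improvement}, there is a closed subinterval of $[c,c+\omega_k]$, of length $(1-\delta)\omega_k$, which contains $\partial_lu_i$ a.e.\ in $B_{\rho/2}\supset B_{r_{k+1}}$ for all $i\in J_k$. We let $\Q_{k+1}$ be the product of these $n$ intervals, and we set $J_{k+1}=J_k$. This completes the construction.

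\smallskip
Case 1 occurs at most $N-1$ times. Therefore
$$
\omega_k\le(1-\delta)^{k-N+1}\le2^Nr_k^\alpha,\qquad
\alpha\coloneqq\frac{\ln(1-\delta)}{\ln\lambda}\in(0,1).
$$
Returning to the original solution, (b) shows that the essential oscillation of $Du_{i_0}$ in $B_r(x_0)$ is at most $CMr^\alpha$, for all $r\le1/20$. Since $x_0\in B_{1/2}$ and $i_0$ are arbitrary, this and Proposition \ref{lipschitz} give the estimate. Applying it in small balls, by means of \eqref{scaling}, we get $u_i\in C^{1,\alpha}_{\rm loc}(B_1)$.
\end{proof}

For Theorem \ref{tails} we move the tails into the forces.

\begin{proof}[Proof of Theorem \ref{tails}]
Set $g_i\coloneqq0$ for local indices, and
$$
g_i(x)\coloneqq\int_{\R^n\setminus B_1}u_i(y)K_i(x-y)\,dy
$$
for nonlocal ones. By \eqref{kernels}, $\|g_i\|_{C^{0,1}(B_{3/4})}\le C\|u_i\|_{L^1_{s_i}(\R^n)}$. By \eqref{disjoint}, the bounded family $(u_i\chi_{B_1})$ is a solution in $B_{3/4}$ with forces $f_i-g_i$. We conclude by applying Theorem \ref{main}, rescaled, in the balls $B_{1/4}(x_0)$ with $x_0\in B_{1/2}$.
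\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Theorem \ref{tails}, applied in small balls, gives $u_i\in C^{1,\alpha}_{\rm loc}(B_1)$. Since $1+\alpha>2s_i$, the function $L_iu_i$ is continuous in $B_1$, and $\langle\A_iu_i,\varphi\rangle=-\int\varphi\,L_iu_i$ for $\varphi\in C_c^\infty(B_1)$. In \eqref{VI}, with $\sigma_1=\sigma_2=1$, we test with $(\varphi,0)$, $(0,-\varphi)$ and $\pm(\varphi,\varphi)$, where $\varphi\ge0$. This gives the first two lines of \eqref{two}. Near a point where $u_1>u_2$, each membrane is an isolated block, and this gives the third.
\end{proof}

\section{Fully nonlinear operators}\label{s:nonlinear}

In this section $s_1,\dots,s_N\in(0,1)$, and the $i$-th membrane is governed by
$$
\I_iu\coloneqq\inf_{\xi}\sup_{\zeta}L_{K_{i,\xi,\zeta}}u,\qquad K_{i,\xi,\zeta}\in\mathcal L_1(s_i),
$$
where $\xi$ and $\zeta$ range over arbitrary nonempty sets. We also use the extremal operators
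$$
\M_iv(x)\coloneqq\frac12\int_{\R^n}\frac{\Lambda(\Delta_yv(x))_+-\Lambda^{-1}(\Delta_yv(x))_-}{|y|^{n+2s_i}}\,dy .
$$
If a bounded function $u$ is touched from above at $x$ by a $C^2$ function, then $\I_iu(x)$ and $\M_iu(x)$ are well defined in $[-\infty,\infty)$. Since the kernels are comparable, $\I_iu(x)$ is finite exactly when all the integrals $L_Ku(x)$, $K\in\mathcal L_1(s_i)$, converge absolutely. The same holds for contact from below, with values in $(-\infty,\infty]$.

Let $u_1,\dots,u_N\in C(\R^n)\cap L^\infty(\R^n)$ be ordered in a ball $U$. Given $x\in U$ and an index $m$, let $\{a,\dots,b\}$ be the block of all $i$ with $u_i(x)=u_m(x)$. A function touching $u_m$ from above at $x$ also touches $u_{m+1},\dots,u_b$, and one touching $u_m$ from below also touches $u_a,\dots,u_{m-1}$. We call $u$ a \emph{viscosity solution} in $U$ if there are weights $\sigma_i>0$ such that, for all $x$ and $m$,
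\begin{equation}\label{visc}
\begin{aligned}
\sum_{i=m}^b\sigma_i(\I_iu_i-f_i)(x)&\ge0&&\text{if a $C^2$ function touches $u_m$ from above at $x$,}\\
\sum_{i=a}^m\sigma_i(\I_iu_i-f_i)(x)&\le0&&\text{if a $C^2$ function touches $u_m$ from below at $x$.}
\end{aligned}
\end{equation}
For $N=2$ and unit weights, this is \eqref{two} read in the viscosity sense, in the spirit of \cite{CDS}. As before, the notion is invariant under scaling, and isolated blocks are again solutions.

We redefine the class $\cS$ accordingly. A family $(v_i)_{i\in J}$ of bounded continuous functions on $\R^n$ belongs to $\cS(\kappa;U)$ if, whenever a $C^2$ function touches $\max_jv_j$ from above at $x\in U$, there is $i\in J$ with
$$
v_i(x)=\max_jv_j(x)\qquad\text{and}\qquad\M_iv_i(x)\ge-\kappa .
$$
Properties (P1) and (P2), the latter for continuous $w_i$, are immediate from this definition. We now prove the two lemmas of Section \ref{s:positivity} in this setting.

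\begin{lemma}\label{subsolution2}
Lemma \ref{subsolution} holds for viscosity solutions.
\end{lemma}

\begin{proof}
Again, it is enough to treat the sign $+$. Let $v_i=\eta D_hu_i$, and let $\varphi$ touch $\max_jv_j$ from above at $x_0\in B_r$. Adding $|x-x_0|^2$ to $\varphi$, we may assume that the contact is strict in a closed ball $\overline B\subset B_r$ centered at $x_0$. Let $(m,x_\varepsilon,y_\varepsilon)$ maximize
$$
u_i(x+h)-u_i(y)-|h|\varphi(x)-\frac{|x-y|^2}{\varepsilon}
$$
over $(i,x,y)\in J\times\overline B\times\overline B$. As $\varepsilon\to0$, we have $x_\varepsilon,y_\varepsilon\to x_0$, so these points are interior.

The indices $i\in J$ with $u_i(x_\varepsilon+h)=u_m(x_\varepsilon+h)$ and $u_i(y_\varepsilon)=u_m(y_\varepsilon)$ form a block $\{a,\dots,b\}$, and each of them attains the maximum. If $b+1\in J$, then $u_{b+1}(x_\varepsilon+h)<u_m(x_\varepsilon+h)$. Otherwise we would have $u_{b+1}(y_\varepsilon)<u_m(y_\varepsilon)$, and the index $b+1$ would give a larger value. In the same way, $u_{a-1}(y_\varepsilon)>u_m(y_\varepsilon)$ if $a-1\in J$.

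Now $u_a$ is touched from above at $x_\varepsilon+h$, and $u_b$ is touched from below at $y_\varepsilon$. By the previous paragraph, the two corresponding sums in \eqref{visc} both run over $\{a,\dots,b\}$. All their terms are finite. Subtracting one from the other, we find $i\in\{a,\dots,b\}$ such that
$$
\I_iu_i(x_\varepsilon+h)-\I_iu_i(y_\varepsilon)\ge f_i(x_\varepsilon+h)-f_i(y_\varepsilon)\ge-|h_\varepsilon|,
$$
where $h_\varepsilon\coloneqq h+x_\varepsilon-y_\varepsilon$. Along a subsequence, $i$ does not depend on $\varepsilon$. Since the maximum is nonnegative, we then have $v_i(x_0)\ge\varphi(x_0)=\max_jv_j(x_0)$.

Let $w_\varepsilon(z)\coloneqq u_i(z+h)-u_i(z+y_\varepsilon-x_\varepsilon)$. The left-hand side above is at most $\sup_KL_Kw_\varepsilon(x_\varepsilon)$, with $K\in\mathcal L_1(s_i)$. As in \eqref{parts},
$$
|L_K((1-\eta)w_\varepsilon)(x_\varepsilon)|\le C|h_\varepsilon| .
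$$
Hence $\M_i(\eta w_\varepsilon)(x_\varepsilon)\ge-C|h_\varepsilon|$. By maximality, $\Delta_yw_\varepsilon(x_\varepsilon)\le|h|\Delta_y\varphi(x_\varepsilon)$ for $y$ in a fixed neighborhood of the origin. Thus $\Delta_y(\eta w_\varepsilon)(x_\varepsilon)$ is bounded above by a fixed multiple of $\min\{|y|^2,1\}$, and it converges pointwise to $|h|\Delta_yv_i(x_0)$. Fatou's lemma gives $\M_iv_i(x_0)\ge-C$.
\end{proof}

For the positivity lemma we use the touching argument of \cite{S06}.

\begin{lemma}\label{positivity2}
Lemma \ref{positivity} holds for the class $\cS$ of this section.
\end{lemma}

\begin{proof}
Let $\delta\le1/8$, and let $\beta=\beta_2$ be as in the proof of Lemma \ref{positivity}. If the conclusion fails, then $\max_jv_j+\delta\beta$ attains its maximum over $\R^n$, say $S>1$, at some $x\in B_1$. There is then an index $i$ with
$$
v_i(x)+\delta\beta(x)=S\qquad\text{and}\qquad\M_iv_i(x)\ge-\delta .
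$$
The function $g\coloneqq S-v_i-\delta\beta$ is nonnegative in $\R^n$ and vanishes at $x$. It is at least $1/8$ on a subset of $B_1$ of measure $\mu$. Since $\M_i$ is subadditive,
$$
-\delta\le\M_iv_i(x)\le\M_i(-g)(x)+\delta\,\M_i(-\beta)(x)\le-c\mu+C\delta .
$$
This is impossible for $\delta$ small.
\end{proof}

The proofs of Propositions \ref{lipschitz} and \ref{improvement}, and of Theorem \ref{main}, use the equation only through scaling, the passage to isolated blocks, (P1), (P2), and Lemmas \ref{subsolution} and \ref{positivity}. The class $\cS$ is applied there only to cut-off difference quotients and their truncations, which are now continuous. With Lemmas \ref{subsolution2} and \ref{positivity2}, those proofs therefore apply verbatim and give our last result.

\begin{theorem}\label{isaacs}
Let $s_1,\dots,s_N\in(0,1)$ be arbitrary, and let $u$ be a viscosity solution of \eqref{visc} in $B_1$, with $u_i\in C(\R^n)\cap L^\infty(\R^n)$. Then every $u_i$ belongs to $C^{1,\alpha}_{\rm loc}(B_1)$, and
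$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{C^{0,1}(B_1)}\big),
$$
where $\alpha\in(0,1)$ and $C$ are universal.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AS} D.J. Ara\'ujo and A. Sobral, \textit{On a nonlocal superconductivity problem}, arXiv preprint (2025).

\bibitem{ARS} A. Azevedo, J.-F. Rodrigues and L. Santos, \textit{The $N$-membranes problem for quasilinear degenerate systems}, Interfaces Free Bound. \textbf{7} (2005), 319--337.

\bibitem{BS} J. Busca and B. Sirakov, \textit{Harnack type estimates for nonlinear elliptic systems and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 543--590.

\bibitem{CCV} L. Caffarelli, C.H. Chan and A. Vasseur, \textit{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, \textit{The two membranes problem for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 899--932.

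\bibitem{CDV} L. Caffarelli, L. Duque and H. Vivas, \textit{The two membranes problem for fully nonlinear operators}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 6015--6027.

\bibitem{CRS} L. Caffarelli, X. Ros-Oton and J. Serra, \textit{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. \textbf{208} (2017), 1155--1211.

\bibitem{CS09} L. Caffarelli and L. Silvestre, \textit{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{CVC} M. Chipot and G. Vergara-Caffarelli, \textit{The $N$-membranes problem}, Appl. Math. Optim. \textbf{13} (1985), 231--249.

\bibitem{GJS} D. Giovagnoli, D. Jesus and L. Silvestre, \textit{$C^{1+\alpha}$ regularity for fractional $p$-harmonic functions}, preprint, arXiv:2509.26565 (2025).

\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, \textit{H\"older gradient estimates for a class of singular or degenerate parabolic equations}, Adv. Nonlinear Anal. \textbf{8} (2019), 845--867.

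\bibitem{SY} O. Savin and H. Yu, \textit{On the multiple membranes problem}, J. Funct. Anal. \textbf{277} (2019), 1581--1602.

\bibitem{S05} L. Silvestre, \textit{The two membranes problem}, Comm. Partial Differential Equations \textbf{30} (2005), 245--257.

\bibitem{S06} L. Silvestre, \textit{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\bibitem{S07} L. Silvestre, \textit{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

\bibitem{U} N.N. Ural'tseva, \textit{Regularity of solutions of variational inequalities}, Russian Math. Surveys \textbf{42} (1987), no.~6, 191--219.

\bibitem{VC} G. Vergara-Caffarelli, \textit{Regolarit\`a di un problema di disequazioni variazionali relativo a due membrane}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{50} (1971), 659--662.

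\end{thebibliography}

\end{document}
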